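\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{reminder}[theorem]{Reminder}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\G}{\mathrm{G}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Stability of Characteristic Varieties]
{Stability of Characteristic Varieties without Gr\"obner Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a finitely generated module over a Weyl algebra and natural weight
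vectors $\nu$ and $\omega$. By means of universal Gr\"obner bases, Boldini
showed that the characteristic variety for the weight $\nu+s\omega$ is the
$\nu$-degeneration of the one for $\omega$, once $s$ passes a threshold
independent of $\omega$.

We give a short proof of this theorem from Hilbert's basis theorem and linear
algebra. It uses no monomial orderings, no division algorithm and no Gr\"obner
bases, and it needs no reduction to cyclic modules.

As an application we recover Boldini's estimate of the threshold.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Fix $n\in\NN=\{1,2,\ldots\}$ and a field $K$ of characteristic $0$. Write $W$
for the $n^{\text{th}}$ Weyl algebra over $K$, write $S$ for the polynomial ring
$K[X_1,\ldots,X_n,Y_1,\ldots,Y_n]$, and let $\Omega$ consist of all
$\omega\in\NN_0^{2n}$ with $\omega_i+\omega_{n+i}>0$ for $1\le i\le n$.
Let $M$ be a finitely generated left $W$-module. A good filtration of $M$ for a
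weight $\omega\in\Omega$ yields a graded $S$-module $\G^\omega M$, whose support
is the $\omega$-characteristic variety of $M$. A good filtration of
$\G^\omega M$ for a second weight $\nu\in\NN_0^{2n}$ yields in turn an
$S$-module $\G^\nu\G^\omega M$.

The main theorem of Boldini's paper \cite{Bol} provides for every $\nu$ a number
$s_\nu\in\NN_0$ such that
\begin{equation}\tag{A}\label{A}
\sqrt{(0:\G^\nu\G^\omega M)}
=\sqrt{(0:\G^\nu\G^{\nu+s\omega}M)}
=\sqrt{(0:\G^{\nu+s\omega}M)}
\end{equation}
for all $\omega\in\Omega$ and all integers $s>s_\nu$. For a single $\omega$ this
comes down to a familiar perturbation rule for initial ideals, see
\cite[Proposition~1.13]{Stu} and \cite[Section~2.1]{SST}. The difficulty is to
find one threshold for all $\omega$.

We write $M=W^r/L$ and show that there is $c\in\NN_0$, depending only on $L$,
with
\begin{equation}\tag{B}\label{B}
\G^\nu\G^\omega L=\G^{\nu+s\omega}L
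\qquad\text{whenever } s>c\max_i\nu_i.
\end{equation}
For the filtrations induced from $W^r$, the three modules in \eqref{A} are then
one and the same. For $r=1$ the equality \eqref{B} is also in \cite{Bol}; our
contribution is the proof.

The proof in \cite{Bol}, the only earlier one known to us, starts from a
universal Gr\"obner basis of a left ideal. It transfers this basis twice to an
associated graded ideal by means of refined monomial orderings, and reaches
general modules by induction on the number of generators. The uniformity in
$\omega$ thus rests on the existence of universal Gr\"obner bases. This is a
separate theorem, obtained from division in $W$ together with either the
compactness of the space of orderings \cite{Sik,Bol2} or the finiteness of the
set of leading monomial ideals \cite{MR,Stu,SST,Mac}.

We bypass all these steps. Given a sequence of counterexamples to \eqref{B}, we
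take a maximal submodule $J$ of $S^r$ that lies in both sides infinitely often,
and a vector space complement of $J$ spanned by monomials. By maximality this
complement meets $L$ in zero, and that forces both sides to equal $J$.

The idea of enlarging $J$ by the pigeonhole principle is not ours. It comes from
Logar's proof that a polynomial ideal has finitely many leading monomial ideals,
see \cite{MR} and \cite[Theorem~1.2]{Stu}. There $J$ is a monomial ideal, and the
complement is spanned by the monomials outside $J$. What we add is that $J$ may
be an arbitrary submodule and that any monomial complement will do. Orderings
then become unnecessary, and the argument can be run directly on the two sides
of \eqref{B}.

Sections~\ref{sec1} and~\ref{sec2} fix the notation and verify, for
completeness, the known fact that the ideals in \eqref{A} are well defined.

Section~\ref{sec3} contains a lemma of linear algebra on monomial complements.

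In Section~\ref{sec4} we prove \eqref{B} and read off \eqref{A}. The whole
argument consists of \ref{complement}, \ref{digits} and \ref{stable}.

Section~\ref{sec5} shows that the estimate for $s_\nu$ given in \cite{Bol} is
not lost in our approach.

\section{Good Filtrations}\label{sec1}

\noindent
Only one fact about filtered modules is needed. It is classical, see
\cite[Lemmas~I.5.3 and~III.4.1.9]{LO}, and we include the usual proof.

\begin{definition}\label{good}
Let $R$ be a \emph{filtered ring}: it is the union of an increasing family of
additive subgroups $(\F_iR)_{i\in\ZZ}$ with $\F_{-1}R=0$, $1\in\F_0R$ and
$\F_iR\cdot\F_jR\subseteq\F_{i+j}R$. A \emph{good filtration} of a left
$R$-module $M$ is a family
\[
\F_iM=\sum_{j=1}^r(\F_{i-p_j}R)\,m_j,\qquad i\in\ZZ,
\]
where $r\in\NN$, the elements $m_1,\ldots,m_r$ generate $M$, and
$p_1,\ldots,p_r\in\ZZ$. It gives a graded module
$\G M=\bigoplus_i\F_iM/\F_{i-1}M$ over the ring
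$\G R=\bigoplus_i\F_iR/\F_{i-1}R$.
\end{definition}

\begin{proposition}\label{independent}
If $\G R$ is commutative, then $\sqrt{(0:\G M)}$ is the same for all good
filtrations of $M$.
\end{proposition}

\begin{proof}
Let $\F$ and $\F'$ be good filtrations, with graded modules $\G M$ and $\G'M$.
Looking at the generators, we find $t\in\NN_0$ with
$\F_iM\subseteq\F'_{i+t}M$ and $\F'_iM\subseteq\F_{i+t}M$ for all $i$. Suppose
that the class $h\in\F_dR/\F_{d-1}R$ of $a\in\F_dR$ annihilates $\G M$, that is,
$a\F_iM\subseteq\F_{i+d-1}M$ for all $i$. With $q=2t+1$ we get
\[
a^q\F'_iM\subseteq\F_{i+t+q(d-1)}M\subseteq\F'_{i+qd-1}M,
\]
so $h^q$ annihilates $\G'M$. Since $(0:\G M)$ is a graded ideal, it lies in
$\sqrt{(0:\G'M)}$. Now exchange $\F$ and $\F'$.
\end{proof}

\section{Weyl Algebras and Symbols}\label{sec2}

\noindent
Here we describe the graded modules in \eqref{A} as quotients of one free
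module. Let $r\in\NN$, and let $E=S^r$ with standard basis $e_1,\ldots,e_r$.

\begin{definition}\label{symbol}
The \emph{monomials} $X^\lambda Y^\mu e_j$ form a $K$-basis of $E$. A weight
$\omega\in\NN_0^{2n}$ grades $E$ by giving $X^\lambda Y^\mu e_j$ the degree
$\omega\cdot(\lambda,\mu)$. Let $\F^\omega_dE$ be the span of the monomials of
degree at most $d$, and for $f\in\F^\omega_dE$ let $\sigma^\omega_d(f)$ be the
component of $f$ of degree $d$. For $f\ne0$, the \emph{symbol}
$\sigma^\omega(f)$ is the non-zero component of highest degree, and
$\deg^\omega(f)$ is that degree. For any $K$-subspace $L$ of $E$ we put
\[
\G^\omega L=\bigoplus_d\sigma_d^\omega(L\cap\F^\omega_dE)\subseteq E.
\]
This is the span of the symbols of the non-zero elements of $L$. It is
$\omega$-graded, and it equals $L$ if $L$ is $\omega$-graded.
\end{definition}

\begin{reminder}\label{weyl}
The algebra $W$ has generators $\xi_1,\ldots,\xi_n,\partial_1,\ldots,\partial_n$,
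which commute except that $\partial_i\xi_i=\xi_i\partial_i+1$, and the products
$\xi^\lambda\partial^\mu$ form a $K$-basis. Through
$\xi^\lambda\partial^\mu\mapsto X^\lambda Y^\mu$ we identify $W$ with $S$, and
$W^r$ with $E$, as vector spaces.

Let $\omega\in\Omega$. As $\xi_i\partial_i$ has positive degree, the product of
two monomials in $W$ differs from their product in $S$ by terms of lower degree.
So $\F^\omega$ makes $W$ a filtered ring with graded ring $S$. For any
$\nu\in\NN_0^{2n}$, likewise, $\F^\nu$ makes $S$ a filtered ring with graded
ring $S$. Good filtrations over these filtered rings are called \emph{good
$\omega$-filtrations} and \emph{good $\nu$-filtrations}, and the graded modules
are written $\G^\omega M$ and $\G^\nu N$.
\end{reminder}

\begin{remark}\label{quotient}
Let $L$ be a left $W$-submodule of $E$ and $\omega\in\Omega$, or let $L$ be an
$S$-submodule of $E$ and $\omega\in\NN_0^{2n}$. The images of the spaces
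$\F^\omega_dE$ form a good $\omega$-filtration of $E/L$, the \emph{induced}
one. The projection gives a graded $S$-linear surjection $E\to\G^\omega(E/L)$.
A homogeneous element of degree $d$ is in its kernel exactly when it lies in
$L+\F^\omega_{d-1}E$, that is, in $\sigma^\omega_d(L\cap\F^\omega_dE)$. Hence
$\G^\omega L$ is an $S$-submodule of $E$, and
\[
\G^\omega(E/L)=E/\G^\omega L.
\]
\end{remark}

\noindent
The next fact is established in \cite[Section~1]{Bol} by induction on the
number of generators. We use the standard determinant trick instead.

\begin{proposition}\label{determinant}
Let $\nu\in\NN_0^{2n}$, let $N$ be an $S$-module with a good $\nu$-filtration,
and put $I=\sqrt{(0:N)}$. Then $\sqrt{(0:\G^\nu N)}=\sqrt{\G^\nu I}$.
\end{proposition}

\begin{proof}
If $a\ne0$ and $a^qN=0$, then $\sigma^\nu(a)^q=\sigma^\nu(a^q)$ annihilates
$\G^\nu N$. Conversely, let $h\ne0$ be homogeneous of degree $d$ and annihilate
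$\G^\nu N$. With $m_j$ and $p_j$ as in \ref{good}, we have
$hm_j=\sum_ka_{jk}m_k$, where $a_{jk}\in\F^\nu_{d+p_j-p_k-1}S$. By Cramer's
rule, $a=\det(h\delta_{jk}-a_{jk})$ annihilates $N$. The differences $p_j-p_k$
add up to zero along any permutation, so $a-h^r\in\F^\nu_{rd-1}S$. Thus
$h^r=\sigma^\nu(a)\in\G^\nu I$.
\end{proof}

\section{Monomial Complements}\label{sec3}

\noindent
The notation remains that of Section~\ref{sec2}, but only the vector space
structure of $E$ is involved. The lemma below is a variant for weights of
Macaulay's theorem on standard monomials, compare \cite[Proposition~1.1]{Stu}.

\begin{remark}\label{exists}
Call a subspace of $E$ \emph{monomial} if it is spanned by monomials. Such a
subspace contains all terms of its elements, so it is graded for every weight.
For each subspace $J$ of $E$ there is a monomial subspace $V$ with
$E=J\oplus V$, because the classes of the monomials span $E/J$ and hence include
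a basis.
\end{remark}

\begin{lemma}\label{complement}
Let $L$ be a subspace and $V$ a monomial subspace of $E$, and let
$\omega\in\NN_0^{2n}$. Assume that $\G^\omega L+V=E$. Then
\begin{enumerate}
\item[(a)] $L+V=E$;
\item[(b)] if $L\cap V=0$, then $\G^\omega L\cap V=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove by induction on $d$ that
\begin{equation}\label{span}
\F^\omega_dE\subseteq L+(V\cap\F^\omega_dE).
\end{equation}
For $d<0$ the left side is zero. Let $f\in\F^\omega_dE$. Since $\G^\omega L$ and
$V$ are graded, $\sigma^\omega_d(f)=\sigma^\omega_d(l)+v$ with
$l\in L\cap\F^\omega_dE$ and with $v\in V$ homogeneous of degree $d$. Then
$f-l-v\in\F^\omega_{d-1}E$, and the induction hypothesis applies. This gives
\eqref{span}, and with it (a).

For (b), let $v$ be a homogeneous element of degree $d$ of the graded space
$\G^\omega L\cap V$. There is $l\in L$ with $l-v\in\F^\omega_{d-1}E$. By
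\eqref{span}, $l-v=l'+v'$ with $l'\in L$ and $v'\in V\cap\F^\omega_{d-1}E$. So
$v+v'=l-l'\in L\cap V=0$, and taking components of degree $d$ gives $v=0$.
\end{proof}

\section{Stability of Characteristic Varieties}\label{sec4}

\noindent
We now prove \eqref{B} and \eqref{A}, and deduce the statement on critical
cones. We write $|\nu|=\max_i\nu_i$ and $(1)=(1,\ldots,1)\in\NN_0^{2n}$.

\begin{remark}\label{choices}
Let $M$ be a finitely generated left $W$-module, $\omega\in\Omega$ and
$\nu\in\NN_0^{2n}$. By \ref{independent}, the ideal $\sqrt{(0:\G^\omega M)}$
does not depend on the good $\omega$-filtration of $M$. By \ref{determinant}
with $N=\G^\omega M$, the ideal $\sqrt{(0:\G^\nu\G^\omega M)}$ therefore depends
on neither of the two good filtrations involved.
\end{remark}

\begin{definition}
The closed subsets $\mathcal{V}^\omega(M)=\Var(0:\G^\omega M)$ and
$\mathcal{C}^\omega(M)=\Var(0:\G^{(1)}\G^\omega M)$ of $\Spec(S)$ are the
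\emph{$\omega$-characteristic variety} and the \emph{$\omega$-critical cone}
of $M$.
\end{definition}

\noindent
For a single element, \eqref{B} amounts to comparing integers by quotient and
remainder; compare \cite[Lemma~4.7]{Bol}.

\begin{lemma}\label{digits}
Let $0\ne f\in E$ and $\nu,\omega\in\NN_0^{2n}$. For every integer
$s>\deg^\nu(f)$ we have $\sigma^{\nu+s\omega}(f)=\sigma^\nu(\sigma^\omega(f))$.
\end{lemma}

\begin{proof}
A monomial of $f$ of $\omega$-degree $a$ and $\nu$-degree $b$ has
$(\nu+s\omega)$-degree $sa+b$, where $0\le b<s$. To maximize $sa+b$ is thus to
maximize first $a$ and then $b$.
\end{proof}

\noindent
For left ideals, the following theorem is \cite[Theorem~4.8 and Remark~6.2]{Bol}.
Boldini traces one inclusion, in the case of the order and degree filtrations,
back to Bernstein \cite[proof of Theorem~3.1]{Ber}.

\begin{theorem}\label{stable}
For every left $W$-submodule $L$ of $E=W^r$ there is $c\in\NN_0$ such that
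$\G^\nu\G^\omega L=\G^{\nu+s\omega}L$ for all $\nu\in\NN_0^{2n}$, all
$\omega\in\Omega$ and all integers $s>c|\nu|$.
\end{theorem}

\begin{proof}
Suppose not. Then for each $k\in\NN$ there are $\nu_k\in\NN_0^{2n}$,
$\omega_k\in\Omega$ and an integer $s_k>k|\nu_k|$ such that
\[
A_k=\G^{\nu_k}\G^{\omega_k}L\qquad\text{and}\qquad
B_k=\G^{\nu_k+s_k\omega_k}L
\]
are different. As $\omega_k$ and $\nu_k+s_k\omega_k$ lie in $\Omega$, both are
$S$-submodules of $E$ by \ref{quotient}. Consider the $S$-submodules $J$ of $E$
for which the set
\[
T(J)=\{k\in\NN\mid J\subseteq A_k\cap B_k\}
\]
is infinite. The zero module is one of them, so by Hilbert's basis theorem we
may fix a maximal one, $J$. By \ref{exists}, $E=J\oplus V$ for a monomial
subspace $V$.

We claim that $L\cap V=0$. Assume that $0\ne f\in L\cap V$. For
$k\ge\deg^{(1)}(f)$ we have $\deg^{\nu_k}(f)\le k|\nu_k|<s_k$, so by
\ref{digits}
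\[
\sigma^{\nu_k}(\sigma^{\omega_k}(f))=\sigma^{\nu_k+s_k\omega_k}(f)
\in A_k\cap B_k.
\]
This element is a non-empty sum of terms of $f$. There are only finitely many
such sums, so one of them, say $g$, lies in $A_k\cap B_k$ for infinitely many
$k\in T(J)$. Then $T(J+Sg)$ is infinite, and $g\in J$ by maximality. But $g$ is
a non-zero element of $V$, which is absurd. The claim follows.

Now take any $k\in T(J)$. Then $A_k+V=E$ and $B_k+V=E$. By \ref{complement}(a),
the first equality gives $\G^{\omega_k}L+V=E$. So \ref{complement}(b) applies to
each of the pairs $(L,\omega_k)$, $(\G^{\omega_k}L,\nu_k)$ and
$(L,\nu_k+s_k\omega_k)$, and yields in turn
\[
\G^{\omega_k}L\cap V=0,\qquad A_k\cap V=0,\qquad B_k\cap V=0.
\]
A subspace of $J\oplus V$ that contains $J$ and meets $V$ in zero equals $J$.
Hence $A_k=J=B_k$, a contradiction.
\end{proof}

\begin{main}[Boldini {\cite[Main Theorem~4.9]{Bol}}]\label{mainthm}
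Given a finitely generated left $W$-module $M$ and $\nu\in\NN_0^{2n}$, there is
$s_\nu\in\NN_0$ such that
\[
\sqrt{(0:\G^\nu\G^\omega M)}
=\sqrt{(0:\G^\nu\G^{\nu+s\omega}M)}
=\sqrt{(0:\G^{\nu+s\omega}M)}
\]
for all $\omega\in\Omega$, all integers $s>s_\nu$ and all choices of good
filtrations. One may take $s_\nu=c|\nu|$ with $c$ depending only on $M$.
\end{main}

\begin{proof}
Write $M=W^r/L$, take $c$ from \ref{stable}, and let $s>c|\nu|$. By
\ref{choices} we may use the induced filtrations throughout. The module
$A=\G^\nu\G^\omega L=\G^{\nu+s\omega}L$ is $\nu$-graded, so $\G^\nu A=A$. By
\ref{quotient}, each of $\G^\nu\G^\omega M$, $\G^\nu\G^{\nu+s\omega}M$ and
$\G^{\nu+s\omega}M$ is therefore the $S$-module $E/A$.
\end{proof}

\begin{corollary}
With $c$ as in \ref{mainthm}, we have
$\mathcal{C}^\omega(M)=\mathcal{C}^{(1)+s\omega}(M)=\mathcal{V}^{(1)+s\omega}(M)$
for all $\omega\in\Omega$ and all integers $s>c$.
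\end{corollary}

\begin{proof}
Take $\nu=(1)$ in \ref{mainthm}.
\end{proof}

\section{Application: A Bound for the Threshold}\label{sec5}

\noindent
The proof of \ref{stable} does not exhibit $c$. An explicit threshold can
nevertheless be read off afterwards from suitable elements of $L$. Nothing above
depends on this section.

\begin{corollary}\label{bound}
Let $L$ be a left $W$-submodule of $W^r$, and let $U\subseteq L\smallsetminus\{0\}$
be a finite set such that $\sigma^\omega(U)$ generates the $S$-module
$\G^\omega L$ for every $\omega\in\Omega$. Let $\nu\in\NN_0^{2n}$. Then
\eqref{A} holds for $M=W^r/L$, all $\omega\in\Omega$ and all $s\in\NN$ that
exceed $\deg^\nu(u)$ for every $u\in U$.
\end{corollary}

\begin{proof}
For these $s$, the module $\G^{\nu+s\omega}L$ is generated by
$\sigma^\nu(\sigma^\omega(U))$ by \ref{digits}, so it does not depend on $s$. By
\ref{stable} it equals $\G^\nu\G^\omega L$ for large $s$, hence for all these
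$s$. This equality gives \eqref{A} as in the proof of \ref{mainthm}.
\end{proof}

\begin{remark}
Let $L$ be a left ideal of $W$ and $\omega\in\Omega$. The $\omega$-symbols of a
Gr\"obner basis of $L$ for a term ordering that refines the $\omega$-degree
generate $\G^\omega L$, see \cite[Theorem~1.1.6]{SST}. So \ref{bound} applies to
the non-zero elements of any universal Gr\"obner basis of $L$. This is the
estimate of \cite[Remark~6.2(a)]{Bol}.
\end{remark}

\end{document}
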